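# Finite models and complexity for the logic of resources and capabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the algebras of the logic of resources and capabilities LRC have the finite embeddability property, so finite consequence in LRC is decidable. Theoremhood is PSPACE-complete. Consequence is $\mathbf F_{\omega^{\omega^\omega}}$-hard, already for inequalities between resources. The same bound holds for the distributive full Lambek calculus with weakening, whose deducibility problem is therefore strictly harder than that of the non-distributive calculus.

## 1. Introduction

Bílková, Greco, Palmigiano, Tzimoulis and Wijnberg [1] introduced LRC and proved it complete for *perfect* LRC-algebras. From this they derived the conservativity of their cut-free calculus. In their Section 6 they leave open the finite model property, the finite embeddability property, and the decidability and complexity of theoremhood and finite consequence. I know of no later solution.

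The closest known results concern substructural logics without the modal operators of LRC.

- Integral residuated lattices have the finite embeddability property (Blok and van Alten [2]). So do the distributive ones (Galatos and Jipsen [5]; see also [7]).
- Deducibility in the full Lambek calculus with weakening, $\mathrm{FL_w}$, is complete for the hyper-Ackermannian class $\mathbf F_{\omega^\omega}$ (Greati and Ramanayake [8]). Their lower bound uses only products, so it also applies to the distributive calculus and to LRC. It is the best lower bound I know for either.
- The related distributive logic BI, which lacks multiplicative weakening, is undecidable [6].

The *consequence problem* asks whether finitely many given inequalities, between resource terms or between formulas, imply another under every valuation in every LRC-algebra.

**Theorem A.** LRC-algebras have the finite embeddability property, as does every subclass defined by identities between resource terms. In particular, LRC is complete for finite algebras and its consequence problem is decidable.

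**Theorem B.** Theoremhood in LRC is PSPACE-complete.

**Theorem C.** The consequence problem is $\mathbf F_{\omega^{\omega^\omega}}$-hard, even for resource inequalities built from atoms, product and join. So is the quasi-equational theory of integral distributive residuated lattices, and so is deducibility in distributive $\mathrm{FL_w}$.

Theorem A replaces "perfect" by "finite" in the completeness theorem of [1], for finitely many premises. Since the fast-growing hierarchy is strict [14, §5], the problems in Theorem C lie outside $\mathbf F_{\omega^\omega}$. I do not prove a matching upper bound for them.

## 2. Preliminaries

A *resource algebra* $(Q,\sqcap,\sqcup,\cdot,0,1)$ is a bounded distributive lattice with an associative product that preserves finite joins in each argument and has the top $1$ as unit. Thus $\alpha\beta\le\alpha,\beta$. Finite joins and meets always include the empty ones.

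An *LRC-algebra* consists of a Heyting algebra $H$, a resource algebra $Q$, and maps
$$\Diamond:H\to H,\quad D:Q\to H,\quad \rhd:Q\times H\to H,\quad \leadsto:Q\times Q\to H.$$
Here $D$ and $\leadsto$ are the barred diamond and barred triangle of [1]. The maps $\Diamond,D$ preserve finite joins. The maps $\rhd,\leadsto$ turn finite joins in the first argument into meets. In the second argument, $\rhd$ is monotone and $\leadsto$ preserves finite meets. Finally:

- (B3) $\alpha\rhd(\beta\rhd a)\le\alpha\beta\rhd a$;
- (BD1) $D\alpha\wedge(\alpha\rhd a)\le\Diamond a$;
- (BD2) $\alpha\leadsto\beta\le\alpha\rhd D\beta$.

The theorems of LRC are the formulas valid in all these algebras [1, §2.2].

We use the following construction twice. Let $S$ be a monoid with a preorder $\twoheadrightarrow$ compatible with multiplication, such that $s\twoheadrightarrow1$ for all $s$. Let $\mathrm{Dn}(S)$ consist of the sets $X\subseteq S$ such that $s\twoheadrightarrow s'\in X$ implies $s\in X$. With union, intersection and
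$$X\cdot Y=\{s: s\twoheadrightarrow xy\text{ for some }x\in X,\ y\in Y\},$$
this is a resource algebra. Its product preserves arbitrary unions, so it is residuated.

## 3. Proof of Theorem A

The *finite embeddability property* says that any finite subsets $H_0\subseteq H$ and $Q_0\subseteq Q$ inject into a finite algebra of the class, preserving all operations whose arguments and values lie in these subsets.

As in [2, 5], we use Higman's theorem [9]. It says that a quasi-order on a finitely generated algebra of finite signature is a well-quasi-order if every operation is monotone and lies above each of its arguments.

**Lemma 1.** Every lattice ideal $I$ of a finitely generated resource algebra $Q$ is a union of classes of a congruence of finite index.

*Proof.* Consider the terms built with $\sqcap$ and $\cdot$ from the generators, $1$ and a variable $\square$. Put $f\unlhd g$ if $g(x)\le f(x)$ for all $x\in Q$. By Higman's theorem this is a well-quasi-order. Let $M$ be the set of terms without $\square$, and $C$ the set of terms with exactly one $\square$. Every element of $Q$ is a finite join of members of $M$, and every $f\in C$ preserves finite joins.

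Put $x\equiv y$ if $x$ and $y$ belong to the same ideals $f^{-1}(I)$, $f\in C$. This relation is compatible with joins, and with meets and products by members of $M$. Hence it is a congruence. Taking $f=\square$ shows that $I$ is a union of classes.

The set $\{(f,m)\in C\times M:f(m)\in I\}$ is upward closed, so it is generated by finitely many pairs $(f_i,m_i)$. The set $\{i:f_i\unlhd f\}$ determines which members of $M$ lie in $f^{-1}(I)$, and hence determines that ideal. So there are only finitely many such ideals. ∎

**Step 1: making $H$ finite.** We use a two-layer version of the McKinsey–Tarski construction [13]. Let $L_0$ be the bounded sublattice generated by $H_0$. Let $L\supseteq L_0$ be the bounded sublattice generated by all $b\to c$ with $b,c\in L_0$. It is finite and distributive, hence a Heyting algebra. Its implication agrees with that of $H$ on $L_0$.

For $h\in H$, let $h^\downarrow$ be the greatest element of $L_0$ below $h$. Let $h^\uparrow$ and $h^*$ be the least elements above $h$ of $L_0$ and $L$, respectively. The first map preserves finite meets and the other two preserve finite joins. On $(L,Q)$ define
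$$\Diamond'a=(\Diamond a)^\uparrow,\quad D'\alpha=(D\alpha)^*,\quad \alpha\rhd'a=(\alpha\rhd a)^\downarrow,\quad \alpha\leadsto'\beta=(\alpha\leadsto\beta)^\downarrow.$$
The preservation laws are inherited. B3 and BD2 follow from $h^\downarrow\le h\le h^*$. For BD1, put $b=\alpha\rhd'a$ and $c=\Diamond'a$. Then $D\alpha\le b\to c\in L$, so $D'\alpha\wedge b\le c$. Values lying in $H_0$ are unchanged.

**Step 2: making $Q$ finite.** We may now assume that $H$ is finite and that $Q_0$ generates $Q$. By Lemma 1, choose one congruence of finite index for which each of the ideals
$$\{x:x\le k\},\quad\{x:Dx\le h\},\quad\{x:h\le x\rhd h'\},\quad\{x:h\le x\leadsto k\}$$
is a union of classes, for $k\in Q_0$ and $h,h'\in H$. If $[x]\le[y]$ and $y$ lies in one of these ideals, then so does $x$, because $x\sqcup y\equiv y$. Therefore $Q_0$ embeds in the quotient, and $D,\rhd$ descend to it. Define
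$$[\alpha]\leadsto[\beta]=\bigvee\{\alpha'\leadsto\beta':[\alpha]\le[\alpha'],\ [\beta']\le[\beta]\}.$$
The preservation laws follow from distributivity of $H$, from $0\leadsto0=1\leadsto1=\top$, and from
$$(\alpha'\leadsto\beta')\wedge(\alpha''\leadsto\beta'')\le(\alpha'\circ\alpha'')\leadsto(\beta'\circ\beta'')\qquad(\circ\in\{\sqcap,\sqcup\}).$$
BD2 holds because each joinand is below $\alpha'\rhd D\beta'\le\alpha\rhd D\beta$. If $\beta\in Q_0$, each joinand is below $\alpha'\leadsto\beta\le\alpha\leadsto\beta$, so the original value is retained.

The new resource algebra is a quotient of a subalgebra of the old one, so it satisfies all its identities. Finally, valid consequences are recursively enumerable, and invalid ones have finite countermodels. This proves Theorem A. ∎

## 4. Proof of Theorem B

Any pair $(H,Q)$ becomes an LRC-algebra if $\Diamond,D$ are constantly $\bot$ and $\rhd,\leadsto$ are constantly $\top$. So LRC is conservative over intuitionistic logic, which is PSPACE-hard [15].

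For the upper bound, let $(H,Q)$ be the free LRC-algebra, and identify terms with their values. Then $Q$ is the free resource algebra, and $A\le C$ means that $A\to C$ is a theorem.

### 4.1 Two preparatory lemmas

A *monomial* is a term in atoms, $1$, $\sqcap$ and $\cdot$, taken modulo the monoid laws. Its *size* is the number of occurrences of atoms and $\sqcap$. Every resource term is the join of its *disjuncts*: the monomials obtained by choosing one side of each $\sqcup$, omitting results that contain $0$.

**Lemma 2.** Every monomial $t$ is nonzero and join-prime. If $t\le\alpha\beta$, then $t\le ps$ for monomials $p\le\alpha$ and $s\le\beta$ that use only atoms of $t$ and have size at most that of $t$. The order of $Q$ is decidable in polynomial space.

*Proof.* On the monoid $S$ of monomials, let $\twoheadrightarrow$ be generated by replacing a subterm by $1$, or a subterm $u\sqcap v$ by $u$ or $v$. These steps do not increase size, and $t\twoheadrightarrow t'$ implies $t\le t'$.

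Interpret each atom $a$ in $\mathrm{Dn}(S)$ by $V(a)=\{t:t\twoheadrightarrow a\}$. Induction on terms gives $t\in V(t)$, and shows that $t\in V(\alpha)$ implies $t\le\alpha$. By freeness, $t\le\alpha$ if and only if $t\in V(\alpha)$. This proves the first two assertions. To decide $\alpha\le\beta$, enumerate the disjuncts $t$ of $\alpha$ and test $t\in V(\beta)$ by recursion on $\beta$. ∎

For a finite poset $X$, let $\mathrm{Up}(X)$ be its Heyting algebra of upsets. We build LRC-algebras $(H\times\mathrm{Up}(X),Q)$ whose operations, written with primes, act on first coordinates as in $(H,Q)$. Write $x\models h$ if $x$ belongs to the second coordinate of $h$. It suffices to define the operations, and check the axioms, at each $x$.

**Lemma 3.** If $D\beta=\bot$, then $\beta=0$. If $s\ne0$ and $D\beta\le s\rhd B$, then $D\beta\le B$.

*Proof.* Take $X=\{x\}$ and define:

- $x\models D'\alpha$ iff $\alpha\ne0$;
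- $x\models\Diamond'h$ iff $h\ne\bot$;
- $x\models\alpha\leadsto'\gamma$ iff $\alpha=0$ or $\gamma=1$;
- $x\models\alpha\rhd'h$ iff $\alpha=0$ or $D'1\le h$.

All axioms except B3 are immediate. Suppose $\alpha\gamma\ne0$ and $x\models\alpha\rhd'(\gamma\rhd'h)$. Then $D'1\le\gamma\rhd'h$, so $x\models\gamma\rhd'h$, so $D'1\le h$. This gives B3.

Both assertions are trivial if $\beta=0$. Otherwise $x\models D'\beta$, so $D\beta\ne\bot$ by freeness. If $D\beta\le s\rhd B$, evaluate this valid inequality under a valuation whose first coordinate is the identity. We find that $D'1$ is below the value of $B$. Projecting gives $D\beta\le D1\le B$. ∎

### 4.2 Tableaux

For a finite set $\Gamma$ of formulas and a monomial $t$, let $\beta_\Gamma(t)$ be the meet of all $\beta$ such that $(\alpha\leadsto\beta)\in\Gamma$ for some $\alpha\ge t$. Write $\Gamma\Vdash t\rhd B$ if one of the following holds:

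1. $D\beta_\Gamma(t)\le B$;
2. $t\le\alpha$ and $A'\le B$, for some $(\alpha\rhd A')\in\Gamma$;
3. $t\le\alpha s$ and $A'\le s\rhd B$, for some $(\alpha\rhd A')\in\Gamma$ and monomial $s$.

We have $\bigwedge\Gamma\le t\leadsto\beta_\Gamma(t)$. By BD2 and B3, $\Gamma\Vdash t\rhd B$ implies $\bigwedge\Gamma\le t\rhd B$. By Lemma 2, in case 3 we may take $s$ over the atoms of $t$ and of size at most that of $t$.

Fix a query $A\le C$. A *surface* subformula is one occurring outside the scope of all modal operators. Let $\Psi$ consist of the surface subformulas of $A$ and the proper surface subformulas of $C$.

A *tableau* is a finite tree $X$, with its root least. Each node has a set $\Gamma_x\subseteq\Psi$ and a function $\tau_x$ choosing a disjunct of $\gamma$ for each $D\gamma\in\Gamma_x$. Both grow along branches, and $A\in\Gamma_{\rm root}$. Put $\Delta_x=\Psi\setminus\Gamma_x$, with $C$ added at the root, and put $E_x=\bigvee\{B:\Diamond B\in\Delta_x\}$. We require:

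- **(C1)** $\Gamma_x\cap\Delta_x=\emptyset$, $\bot\notin\Gamma_x$ and $\top\notin\Delta_x$. A conjunction in $\Gamma_x$ has both conjuncts there, and one in $\Delta_x$ has a conjunct there. Disjunctions satisfy the dual conditions.
- **(C2)** If $(B\to B')\in\Gamma_x$, then $B\in\Delta_x$ or $B'\in\Gamma_x$. If $(B\to B')\in\Delta_x$, then $B\in\Gamma_y$ and $B'\in\Delta_y$ for $y=x$ or some child $y$ of $x$.
- **(C3)** If $\Diamond B\in\Gamma_x$, then $B\not\le E_x$.
- **(C4)** If $t$ is a value of $\tau_x$, then $\Gamma_x\nVdash t\rhd E_x$, and $t\not\le\delta$ for all $D\delta\in\Delta_x$.
- **(C5)** If $(\alpha\leadsto\beta)\in\Delta_x$, then $\beta_{\Gamma_x}(t)\not\le\beta$ for some disjunct $t$ of $\alpha$. If $(\alpha\rhd B)\in\Delta_x$, then $\Gamma_x\nVdash t\rhd B$ for some disjunct $t$ of $\alpha$.

**Lemma 4.** $A\not\le C$ if and only if there is a tableau of height at most $|\Psi|$.

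*Proof.* Suppose $A\not\le C$. Label the root with a prime filter containing $A$ but not $C$. At a node labelled $P$, take $\Gamma_x=P\cap\Psi$. For each $D\gamma\in\Gamma_x$ choose a disjunct $t$ with $Dt\in P$, keeping earlier choices. For each $(B\to B')\in\Delta_x$ with $B\notin P$, add a child labelled by a prime filter containing $P\cup\{B\}$ but not $B'$. The set $\Gamma$ grows strictly at each child, which bounds the height.

C1 and C2 are clear. Since $P$ is prime and misses $\Delta_x$, we have $\Diamond E_x\notin P$. This gives C3 and, with BD1 and monotonicity of $D$, C4. C5 holds because $\alpha$ is the join of its disjuncts.

Conversely, take a tableau. Define operations as follows, where $h\in H$ is the first coordinate of $\hat h$ and $t$ ranges over monomials:

- $x\models\Diamond'\hat h$ iff $h\not\le E_x$;
- $x\models D'\alpha$ iff some value of $\tau_x$ is below $\alpha$;
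- $x\models\alpha\leadsto'\beta$ iff $\beta_{\Gamma_x}(t)\le\beta$ for all $t\le\alpha$;
- $x\models\alpha\rhd'\hat h$ iff $\Gamma_x\Vdash t\rhd h$ for all $t\le\alpha$.

These conditions persist upward, since $\Gamma_x,\tau_x$ grow and $E_x$ decreases. The preservation laws follow from join-primeness of monomials. BD1 follows from C4, and BD2 from case 1 of $\Vdash$.

For B3, suppose $x\models\alpha\rhd'(\beta\rhd'\hat h)$ and $t\le\alpha\beta$. Choose monomials $p\le\alpha$ and $s\le\beta$ with $t\le ps$. Writing $\Gamma=\Gamma_x$, we have $\Gamma\Vdash p\rhd(s\rhd h)$. There are three cases.

1. If $D\beta_\Gamma(p)\le s\rhd h$, then $t\le p$ and Lemma 3 give $D\beta_\Gamma(t)\le D\beta_\Gamma(p)\le h$.
2. If $(\gamma\rhd A')\in\Gamma$, $p\le\gamma$ and $A'\le s\rhd h$, then $t\le\gamma s$.
3. If $(\gamma\rhd A')\in\Gamma$, $p\le\gamma s'$ and $A'\le s'\rhd(s\rhd h)$, then $t\le\gamma s's$ and $A'\le s's\rhd h$.

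In each case $\Gamma\Vdash t\rhd h$. So we have an LRC-algebra.

Interpret resource atoms by themselves, and each propositional atom $q$ by $(q,\{x:q\in\Gamma_x\})$. The value of every formula has that formula as its first coordinate. By C1–C5 and induction, members of $\Gamma_x$ hold at $x$ and members of $\Delta_x$ fail there. Thus $A\le C$ fails at the root. ∎

### 4.3 The algorithm

Search depth-first for a tableau, answering the inequalities in C3–C5 recursively. Resource inequalities and queries $D\beta\le\bot$ are answered directly by Lemmas 2 and 3.

Let *depth* count nested occurrences of $\Diamond$ and $\rhd$ only. A query of depth $0$ makes no recursive calls. A query of depth $m>0$ makes two kinds:

- calls of depth less than $m$;
- calls $A'\le s\rhd B$ of depth at most $m$, arising from case 3.

In a query of the second kind, $\Psi$ contains only subformulas of the left side. So in consecutive calls of this kind, the depth of the left side strictly decreases. For an input of length $n$, the recursion depth is therefore $O(n^2)$.

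Every recursive left side is an input subformula, or $D$ applied to a meet of distinct input resource terms. Every right side is $B$ or $s\rhd B$, where $B$ is a disjunction of distinct input subformulas. The size of $s$ is bounded by that of an input term, such a meet, or an earlier $s$. Hence all queries have polynomial size, and each level of recursion uses polynomial space. This proves Theorem B. ∎

## 5. Proof of Theorem C

We follow the conventions of [14]. Thus $F_0(r)=r+1$, $F_{\alpha+1}(r)=F_\alpha^{r+1}(r)$, and $F_\lambda(r)=F_{\lambda(r)}(r)$ for limit $\lambda$, where
$$(\gamma+\omega^{\beta+1})(r)=\gamma+\omega^\beta\cdot(r+1),\qquad(\gamma+\omega^\lambda)(r)=\gamma+\omega^{\lambda(r)}.$$
By [14, §2.3], it suffices to reduce acceptance by a deterministic Turing machine $\mathcal M$ running in time $F_{\omega^{\omega^\omega}}(n)$. Fix such a machine and an input $w$ of length $n$.

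We define a very large binary tree and represent each branch by a meet of words. Distributivity puts one short term below the join of all these meets. Reading a word from a meet destroys it, so a controller repeatedly generates a fresh branch and compares it with the old one.

The ordinal code is that of Chambart–Schnoebelen and Karandikar–Schmitz [3, 10]. The guarded increment adapts an idea from undecidability proofs for boundedness [4, 12]. The use of joins for branching goes back to [11], and that of weakening for lossy words follows [8].

### 5.1 The tree

Consider words over $\{\#,a_0,\dots,a_{n+1}\}$. Let $\sqsubseteq$ be the scattered subword order, extended componentwise to pairs $(x,k)$ with $k\in\mathbb N$. A word is *live* if it contains $\#$, and *dead* otherwise. For dead $y$ and arbitrary $z$, define
$$(\#z)[k]=z,\qquad(ya_0\#z)[k]=y\#^ka_0z,\qquad(ya_{i+1}\#z)[k]=ya_i^k\#a_{i+1}z.$$
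Put $o(a_{i_1}\cdots a_{i_r})=\omega^{i_1}+\dots+\omega^{i_r}$. For dead $y_i$, put
$$\pi(y_1\#\cdots y_r\#y_{r+1})=\omega^{o(y_1\cdots y_r)}+\dots+\omega^{o(y_1y_2)}+\omega^{o(y_1)}.$$
For $\gamma<\omega^{\omega^\omega}$, let $N(\gamma)$ be the largest coefficient in the Cantor normal form of $\gamma$ or of one of its exponents, with $N(0)=0$.

**Lemma 5.**

(a) If $x\sqsubseteq x'$, then $\pi(x)\le\pi(x')$.

(b) If $x$ is live, then $\pi(x[k])<\pi(x)$. If also $\gamma<\pi(x)$ and $N(\gamma)<k$, then $\gamma\le\pi(x[k])$.

(c) If $x$ is live, $x\sqsubseteq x'$ and $1\le l\le k$, then $x\sqsubseteq x'[k]$ or $x[l]\sqsubseteq x'[k]$.

*Proof.* (a) Deleting a letter removes a summand or weakly lowers exponents.

(b) Only the last summand changes. In the three cases, $1$ is removed, $\omega^{o(y)+1}$ becomes $\omega^{o(y)}k$, or $\omega^{o(y)+\omega^{i+1}}$ becomes $\omega^{o(y)+\omega^ik}$. The assertion about $\gamma$ is immediate in the first two cases. In the third, any exponent $\eta<o(y)+\omega^{i+1}$ with coefficients below $k$ satisfies $\eta<o(y)+\omega^ik$.

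(c) Write $x=p\#z$ and $x'=p'\#z'$ with $p,p'$ dead, and fix an embedding. If it does not match the first $\#$'s, then $x\sqsubseteq p'z'\sqsubseteq x'[k]$. Otherwise $p\sqsubseteq p'$ and $z\sqsubseteq z'$. If $p$ is empty, then $x[l]=z\sqsubseteq x'[k]$. If not, write $p=ya$ and $p'=y'a'$. Either $p\sqsubseteq y'$, giving $x\sqsubseteq y'\#z'\sqsubseteq x'[k]$, or $a=a'$ and $y\sqsubseteq y'$, giving $x[l]\sqsubseteq x'[k]$. ∎

Let $K\ge n+3$ be a number to be fixed in §5.2. Nodes of the tree are binary strings, with prefix order $\preceq$. Each node $v$ has a *name* $(x_v,k_v)$. The root has name $(\#a_{n+1}\#,K)$, and $v$ is a leaf exactly when $x_v$ is dead.

Let $e(v)=k_j$, where $j$ is the rightmost leaf extending $v$. For internal $v$, define successively
$$(x_{v0},k_{v0})=(x_v[k_v],k_v+1),\qquad m_v=e(v0)+1,\qquad(x_{v1},k_{v1})=(x_v[m_v],m_v+1).$$
By induction on $\pi(x_v)$, this defines a finite tree. The numbers $k_v,m_v$ enumerate $K,\dots,e(\mathrm{root})$ without repetition, in this order: $k_v$, the numbers of subtree $v0$, $m_v$, the numbers of subtree $v1$. Induction also gives $|x_v|\le k_v^2$.

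**Lemma 6.** $e(\mathrm{root})>F_{\omega^{\omega^\omega}}(n)$.

*Proof.* We prove the following by induction on the height of the subtree at $v$. If $1\le m\le r+1$, $N(\alpha)\le r+1$, $k_v\ge r+3$ and $\pi(x_v)\ge\omega\alpha+m$, then $e(v)\ge F_\alpha^m(r)+3$.

The node $v$ is internal. Any $\gamma=\omega\alpha'+m'<\omega\alpha+m$ with $N(\alpha'),m'\le r+1$ has $N(\gamma)\le r+2$. By Lemma 5(b), both children have $\pi$-value at least $\gamma$.

If $m\ge2$, apply the hypothesis to $v0$ with parameters $(\alpha,m-1,r)$, and then to $v1$ with $(\alpha,1,F_\alpha^{m-1}(r))$.

Suppose $m=1$. If $\alpha=0$, use $e(v)>k_v$. If $\alpha=\alpha'+1$, apply the hypothesis to $v0$ with $(\alpha',r+1,r)$. If $\alpha$ is a limit, apply it to $v0$ with $(\alpha(r),1,r)$, noting that $N(\alpha(r))\le r+1$.

At the root take $\alpha=\omega^{\omega^{n+1}}=\omega\alpha$, $m=1$ and $r=n$. ∎

### 5.2 Lossy subroutines

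A *program* has finite nondeterministic control and finitely many stacks. It can push, pop a specified letter, and test for emptiness. During a run, any stack letters may be lost at any time.

Subroutines act on pairs $(x,k)$, with $k$ in unary, and begin by clearing their scratch stacks. A program can load constants, guess a dead word, move data, decrement a counter, and test that a pair is above a given constant. It can compute any common subword of two words by popping equal letters simultaneously. Losses only make the results of these operations smaller.

For a Turing machine $\varphi$, say that $\varphi(x,k)$ *holds* if $\varphi$ accepts $x$ on a tape of exactly $2^k$ cells. The machine can recover $k$ from the tape length.

**Lemma 7.** There are subroutines with the following properties.

- **Step** can map $(x,k)$ to $(x[m],k)$, for any live $x$ and any $m$. Every result $(x',k')$ satisfies $\pi(x')\le\pi(x)$ and $k'\le k$.
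- **Back** can map $(y[m],m+1)$ to $(y,m)$. Every result on input $(x,k)$ lies below some $(y,m)$ with $y$ live and $(y[m],m+1)\sqsubseteq(x,k)$.
- **Inc**$(\varphi)$ can map $(x,k)$ to $(x,k+1)$ if $\varphi(x,k)$ holds. Every result $(x',k')$ satisfies $x'\sqsubseteq x$ and $k'\le k+1$. If $k'=k+1$, then $\varphi(x'',k)$ holds for some $x''$ with $x'\sqsubseteq x''\sqsubseteq x$.

*Proof.* Step rewrites the word in one pass, guessing $m$. It reads a subword $x_1$ of $x$ and returns a subword of $x_1[m]$, so Lemma 5 applies.

Back removes one unit from the counter and reverses one of the three defining equations in one pass. For the first equation it keeps the remaining counter. For the others, it moves one unit to a new counter for each of the $m$ repeated letters it reads.

Inc consumes the counter by repeated doubling, creating at most $2^k$ cells. It moves the word to a read-only track of these cells; let $x''$ be the subword written. It simulates $\varphi$, keeping the tape in two stacks and creating no cells. On acceptance it copies the read-only track back. It then sets the counter to $1$ and repeatedly halves the number of cells, adding $1$ each time. Finally it pops a remaining cell.

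A result $k'$ requires at least $2^{k'-1}$ cells when halving starts. So $k'\le k+1$. Equality means that all $2^k$ cells were created and none was lost, so the simulation was exact. ∎

We use machines for three predicates:

- $\mathrm{node}(x,k)$: the pair $(x,k+1)$ names an internal node;
- $\mathrm{wait}(x,k)$: some internal $u$ has $x=x_u$ and $k_u\le k<m_u$;
- $\mathrm{run}(x,k)$: $\mathcal M$ does not reject $w$ within $k$ steps.

The first two are decided by enumerating the tree up to the number $k+1$. All three need space polynomial in $n+k+|x|$. Choose $K$, polynomial in $n$, so that $2^k$ cells suffice whenever $k\ge K$ and $|x|\le(k+1)^2$. The machines reject if they run out of space.

### 5.3 The system and its inequalities

The system has a controller and two disjoint copies, left and right, of a *generator*.

A generator clears its stacks, loads the root name and enters state $G$. There it *forks* to $G_0$ or $G_1$. From $G_b$ it may stop in state $O_b$, with *output* $(y,l,b)$, where $(y,l)$ is its pair. Alternatively it does the following:

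1. If $b=1$, it calls Inc(wait) any number of times.
2. It calls Step, then Inc(node), and returns to $G$.

The controller can *spawn* an inactive generator. It can also *read* a generator in an output state: it makes that generator inactive and then takes the output. It never touches the stacks of an active generator.

In its main states $P,T_0,T_1,R$, the controller holds a pair $(x,k)$ and exactly one generator is active. The finite control remembers which. The controller acts as follows.

- **Start.** Load $(\varepsilon,K)$ and call Inc(run) any number of times. Guess a dead word, spawn the left generator and enter $P$.
- **$P$.** Either accept, provided the root name is $\sqsubseteq(x,k)$, or call Back and enter $T_0$ or $R$.
- **$T_b$.** Spawn the other generator and read $(y,l,b')$ from the old one. Either enter $T_{1-b'}$ with $(y,l)$, or, provided $b'=b$, enter $P$ with a common lower bound of $(x,k)$ and $(y,l)$.
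- **$R$.** Spawn the other generator and do one of the following.
  - (a) Read the old generator and discard its output. Enter $P$ with $(z,k-1)$, for any dead $z$.
  - (b) Read $(y,l,1)$ from the new generator. Enter $T_0$ with $(y,l)$, or enter $T_1$ with $(y',l)$ for a common subword $y'$ of $x$ and $y$.

Take a resource atom for every state. Give each stack private atoms for its letters and for two brackets $\langle,\rangle$. Let $\Pi$ contain the following inequalities for the instructions. Here $q,q'$ are the source and target states, and $g$ is a generator's initial state.

| Instruction | Inequality |
|---|---|
| change state | $q\le q'$ |
| push $a$ | $q\langle\ \le\ q'\langle a$ |
| pop $a$ | $q\langle a\ \le\ q'\langle$ |
| test emptiness | $q\langle\rangle\le q'\langle\rangle$ |
| fork | $G\le G_0\sqcup G_1$ |
| spawn | $q\le q'g$ |
| read | $qO_b\le q'$ |

Also include $aa'\le a'a$ for all atoms $a,a'$ that do not belong to one and the same stack.

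Code a configuration as a product of three blocks: left generator, controller, right generator. A block consists of the state, omitted for an inactive generator, and the bracketed stack contents, top first. Each step other than a fork yields an inequality between codes that involves only the blocks concerned. For losses this follows from $a\le1$.

Let $\iota$ be the initial code and $c$ the accepting state. The instance $(\Pi,\ \iota\le c)$ is computable in elementary time. We show that $\Pi$ implies $\iota\le c$ exactly when $\mathcal M$ accepts $w$.

### 5.4 If $\mathcal M$ accepts

Work in any resource algebra satisfying $\Pi$. Write $G(x,k)$, $G_b(x,k)$ and $O_b(x,k)$ for generator blocks with empty scratch stacks. For each leaf $j$, and for either side, let
$$Z_j=\text{the meet of all }O_b(x_v,k_v)\text{ with }vb\preceq j.$$
For internal $v$, we have $G(x_v,k_v)\le G_0(x_v,k_v)\sqcup G_1(x_v,k_v)$. The block $G_b(x_v,k_v)$ lies below $O_b(x_v,k_v)$. If $vb$ is internal, it also lies below $G(x_{vb},k_{vb})$, by Lemma 7. Induction from the leaves, **using lattice distributivity**, gives
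$$\text{block of a newly spawned generator}\ \le\ \bigsqcup_jZ_j.\tag{1}$$

For a main state $X$, call $X(j,x,k)$ *won* if the corresponding code lies below $c$ when the active generator's block is replaced by $Z_j$, whichever side is active. By losses, being won is upward closed in $(x,k)$.

By (1), after a spawn it suffices to handle each possible new leaf $j'$ separately. We may then read any meetand of either generator. This involves two adjacent blocks and leaves the other meet intact.

**Lemma 8.** For every node $v$:

- $(P_v)$: $P(j,x_v,k_v)$ is won for every leaf $j\succeq v$.
- $(T_v)$: if $v$ is internal, $T_b(j,x_v,k_v)$ is won for every $b$ and every leaf $j\succeq vb$.

*Proof.* Use induction on $k_v$, proving $(P_v)$ before $(T_v)$. At the root, $(P_v)$ holds by acceptance.

For $(T_v)$, let $j'$ be the new leaf. If $j'\succeq v$, read $(x_v,k_v,b)$ and apply $(P_v)$ to $j'$. Otherwise $j$ and $j'$ diverge at some $u\prec v$, say $ub'\preceq j$. Read $(x_u,k_u,b')$, enter $T_{1-b'}$ and apply $(T_u)$ to $j'$.

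For $(P_{v0})$, Back leads to $T_0(j,x_v,k_v)$, which is won by $(T_v)$.

For $(P_{v1})$, Back leads to $R(j,x_v,m_v)$. Let $j'$ be the new leaf.

- If $j'$ lies to the left of subtree $v1$, then $k_{j'}\le m_v-1$. Use (a) with $z=x_{j'}$ and apply $(P_{j'})$.
- If $j'\succeq v1$, use (b) to read $(x_v,k_v,1)$. Enter $T_1$ and apply $(T_v)$ to $j$.
- Otherwise some $u\prec v$ has $u0\preceq j$ and $u1\preceq j'$. Use (b) to read $(x_u,k_u,1)$. Enter $T_0$ and apply $(T_u)$ to $j$. ∎

If $\mathcal M$ accepts, Start can raise the counter to $e(\mathrm{root})$. We implement Start so that its guess of a dead word is executed after its spawn. For each leaf $j$ arising from (1), guess $x_j$ and apply $(P_j)$. Hence $\iota\le c$.

### 5.5 If $\mathcal M$ rejects

We first give rules for resolving forks under which no run accepts. Each generator is assigned a leaf when it is spawned.

For a leaf $j$ and $v\prec j$, put $t_v=k_v$ if $v0\preceq j$, and $t_v=m_v$ if $v1\preceq j$. A generator with leaf $j$ and counter $k$ resolves its fork as follows. It takes the shortest $v\prec j$ with $k\le t_v$, and chooses the bit $b$ with $vb\preceq j$.

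**Lemma 9.** Every output $(y,l,b)$ of this generator satisfies $l<k_j$. If $u\prec j$ and $(x_u,k_u)\sqsubseteq(y,l)$, then $ub\preceq j$.

*Proof.* We show that at each fork, the pair $(x,k)$ satisfies
$$\pi(x)\le\pi(x_v)\quad\text{and}\quad k\le t_v\tag{2}$$
for some $v\prec j$. This holds initially. If it holds at all, it holds for the $v$ selected by the rule. Fix that $v$ and its bit $b$. Losses and Step preserve (2).

If $b=1$, Inc(wait) could break (2) only by incrementing from $m_v$. That requires an internal $u$ with $x_u\sqsubseteq x$ and $k_u\le m_v<m_u$. But then $u0\preceq v$, so $\pi(x_u)>\pi(x_v)$, contradicting (2).

Inc(node) either preserves (2) or raises the counter to $t_v+1=k_{vb}$. In the second case, its test shows that $vb$ is internal and that the resulting word is a subword of $x_{vb}$. So (2) holds for $vb$.

An output has $(y,l)\sqsubseteq(x,k)$, where $(x,k)$ is the pair at the last fork. Thus $l\le t_v<k_j$. Suppose $u\prec j$ and $(x_u,k_u)\sqsubseteq(y,l)$. Then $k_u\le t_v$ gives $u\preceq v$, and $\pi(x_u)\le\pi(x_v)$ gives $u=v$. ∎

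Call a main state with pair $(x,k)$ and active leaf $j$ *safe* under the following conditions.

- $P$: $k<k_j$, and no $v\prec j$ has $(x_v,k_v)\sqsubseteq(x,k)$.
- $T_b$: no $v$ with $vb\preceq j$ has $(x_v,k_v)\sqsubseteq(x,k)$.
- $R$: $k<k_j$, and no $v$ with $v1\preceq j$ has $(x_v,m_v)\sqsubseteq(x,k)$.

Safety survives losses, and a safe $P$ cannot pass the acceptance test.

**Lemma 10.** If $\mathcal M$ rejects $w$, leaves can be assigned so that every main state reached is safe. Each assignment depends only on the controller's state and pair, and on the old leaf.

*Proof.* Give the first generator the rightmost leaf. In Start, the counter cannot exceed the maximum of $K$ and the rejection time. By Lemma 6 this is less than $e(\mathrm{root})$. The word is dead, so the first $P$ is safe.

*From $P$.* The result of Back lies below some $(y,m)$ with $(y[m],m+1)\sqsubseteq(x,k)$. In particular $m<k_j$. If the next state were unsafe, some $v\prec j$ would satisfy $(x_v,t_v)\sqsubseteq(y,m)$. Let $vb\preceq j$. Then $k_v<k_{vb}\le k<k_j$, so $vb\prec j$. By Lemma 5(c), $x_v\sqsubseteq x$ or $x_{vb}\sqsubseteq x$. Both contradict the safety of $P$.

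*From $T_b$.* Assign the same leaf $j$. By Lemma 9, entering $T_{1-b'}$ with $(y,l)$ is safe. Now let $b'=b$. The common lower bound has counter less than $k_j$. If it lay above the name of some $u\prec j$, Lemma 9 would give $ub\preceq j$. This contradicts the safety of $T_b$.

*From $R$.* Suppose first that no $v$ has both $v1\preceq j$ and $x_v\sqsubseteq x$. Assign $j$. Option (a) is safe because $k<k_j$ and $z$ is dead. In option (b), $T_0$ is safe by Lemma 9, and $T_1$ is safe because $y'\sqsubseteq x$.

Otherwise take the shortest such $v$. Safety gives $k<m_v$. Assign the rightmost leaf $j'$ extending $v0$, so that $k_{j'}=m_v-1$. Option (a) is safe because $k-1<k_{j'}$.

In option (b), suppose $u\prec j$ and $(x_u,k_u)\sqsubseteq(y,l)$. Since $l<k_{j'}<k_{v1}$, we have $u\preceq v$. Lemma 9 gives $u1\preceq j'$, so $u\prec v$ and $u1\preceq j$. Hence $T_0$ is safe. By the choice of $v$ we have $x_u\not\sqsubseteq x$, so $T_1$ is safe too. ∎

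**The countermodel.** We annotate state letters with the data these rules need. A generator state records its leaf and its stack contents. A controller state records the leaves of the active generators and the contents of all stacks not belonging to them.

For each instruction inequality and each annotation of its left side, introduce a rewrite rule to an annotated right side, as follows.

- A stack instruction updates the recorded contents. A pop of $a$ first deletes everything above the topmost recorded $a$. An emptiness test deletes the whole recorded stack.
- A spawn or read transfers the relevant records between the state letters.
- New leaves, and the disjunct taken at a fork, are chosen by the rules above from the recorded data.

Where this prescription is undefined, choose arbitrarily. Add the commutation rules and deletion of any letter. Let $\twoheadrightarrow$ be the resulting rewriting preorder on the free monoid $S$ of annotated words. Let $\hat\iota$ be the correctly annotated initial code.

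We claim that every word reachable from $\hat\iota$ arises, by deletions and commutations, from the correctly annotated code of a configuration reachable under our rules.

Indeed, if an instruction rule applies to such a word, its state letters are those of that configuration. If the rule pops $a$, the surviving part of the stack begins with $\langle a$, so all its later letters lie below the topmost recorded $a$. If the rule tests emptiness, no content of that stack survives. In every case the prescribed update is a legal lossy step, and the new word arises in the same way from the new code. This proves the claim.

By Lemma 10, $\hat\iota$ therefore rewrites to no annotation of $c$.

In $\mathrm{Dn}(S)$, interpret each atom as the set of words that rewrite to one of its annotations. A product of atoms then denotes the words that rewrite to an annotation of that product. Every inequality of $\Pi$ holds by construction. But $\hat\iota$ belongs to the value of $\iota$ and not to that of $c$. So $\Pi$ does not imply $\iota\le c$.

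### 5.6 Conclusion

We have proved hardness for resource algebras. Every resource algebra is the resource sort of an LRC-algebra, as noted at the start of §4, so the bound holds for LRC.

The derivation in §5.4 does not use $0$ and is valid in every integral distributive residuated lattice. The countermodel $\mathrm{Dn}(S)$ is such a lattice with a least element. So the same reduction works for integral distributive residuated lattices and for distributive $\mathrm{FL_w}$-algebras. Replacing each inequality $\alpha\le\beta$ by the formula $\alpha\backslash\beta$ gives the statement about deducibility. This proves Theorem C. ∎
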